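# On generic isotriviality and generic equivalence of affine families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of smooth affine varieties over $\overline{\mathbb Q}$ whose closed fibers are all isomorphic, but which is not trivialized by any dominant base change. Such a family exists over every algebraically closed field of finite transcendence degree over $\mathbb Q$. With a second construction in prime characteristic, this shows that the Generic Equivalence Theorem holds over an algebraically closed field if and only if that field has infinite transcendence degree. This answers a question of Kraft and Russell.

## 1. Introduction and statement of the results

By a theorem of Kraft and Russell (see [KR, §2]), the following statement holds over every algebraically closed field $k$ of infinite transcendence degree over its prime field.

> **Generic equivalence.** Let $X\to B$ and $X'\to B$ be affine morphisms of $k$-varieties, with $B$ irreducible. If $X_b\cong X'_b$ for all $b\in B(k)$, then there is a dominant morphism of varieties $U\to B$ such that $X\times_BU\cong X'\times_BU$ over $U$.

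The special case where $X'$ is a constant family is called **generic isotriviality**. It says that a family with pairwise isomorphic closed fibers becomes a product after a dominant base change.

The proof uses a closed point of $B$ that is generic over a field of definition. Kraft and Russell ask whether the theorem holds over all algebraically closed fields, for instance over $\overline{\mathbb Q}$. Kaliman [Ka] has studied variants that allow finite transcendence degree but require the morphisms to be proper. A birational analogue, again in infinite transcendence degree, is due to Bogomolov, Böhning and Graf von Bothmer [BBB].

We shall see that even generic isotriviality fails over $\overline{\mathbb Q}$, already for complements of hypersurfaces in affine space. Given $P\in k[t,t^{-1}][y_1,\dots,y_n]$, an extension $L/k$ and $\tau\in L^*$, we write $P_\tau$ for the specialization at $t=\tau$, and
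$$X_\tau:=\mathbb A^n_L\setminus\{P_\tau=0\}.$$

**Theorem 1.** *Let $k$ be an algebraically closed field of finite transcendence degree over $\mathbb Q$. There exist an integer $n$ and a polynomial $P$ as above with the following properties.*

1. *For every $\tau\in k^*$, a tame automorphism of $\mathbb A^n_k$ transforms $P_\tau$ into $P_1$. In particular, $X_\tau\cong X_1$.*
2. *For every extension $L/k$ and every $\tau\in L\setminus k$, the $L$-varieties $X_\tau$ and $(X_1)_L$ are not isomorphic.*

*When $k=\overline{\mathbb Q}$, one may take $n=11$ and $P$ with rational coefficients.*

Thus the smooth affine morphism $\{P\ne0\}\to\mathbb G_m$ has pairwise isomorphic closed fibers, and no dominant base change makes it a product.

Theorem 1 is proved in Section 2. We use the fact that the group $SK_1$ of a singular curve can involve the absolute differentials of the ground field. This phenomenon goes back to Krusemeyer [Kr]; see also Roberts [Ro] for unions of lines, and [CHWW] for cones. We produce a union of concurrent lines on which a certain class "$d\tau$" vanishes exactly for $\tau\in k$. We then recover that vanishing from the isomorphism class of an abstract variety.

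Over the complex numbers, the example for $\overline{\mathbb Q}$ behaves as follows.

**Corollary 1.** *There exists $P\in\mathbb Q[t,t^{-1}][y_1,\dots,y_{11}]$ such that the following conditions on $\tau\in\mathbb C^*$ are equivalent.*

1. *$\tau$ is an algebraic number.*
2. *The complex varieties $X_\tau$ and $X_1$ are isomorphic.*
3. *The automorphisms $(y,w)\mapsto(y,w+P_\tau(y))$ and $(y,w)\mapsto(y,w+P_1(y))$ are conjugate in $\operatorname{Aut}(\mathbb A^{12}_{\mathbb C})$.*

*Moreover, the $X_\tau$ fall into continuum many isomorphism classes.*

A perfect field of characteristic $p>0$ has no nonzero absolute differentials, so prime characteristic requires another method.

**Theorem 2.** *Let $p$ be a prime and $d\ge1$. There exist smooth affine morphisms $X^0,X^1\to\mathbb G_m^d$ over $\mathbb F_p$, with geometrically integral fibers, having the following property. For every algebraically closed field $L$ of characteristic $p$ and every $t=(t_1,\dots,t_d)\in(L^*)^d$,*
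$$X^0_t\cong X^1_t\iff t_1,\dots,t_d\text{ are algebraically dependent over }\mathbb F_p .$$

This is proved in Section 3, by means of the Vieta involutions of a polynomial of Markoff–Hurwitz type. The two theorems answer the question of Kraft and Russell in full:

**Corollary 2.** *Generic equivalence holds over an algebraically closed field $k$ if and only if $k$ has infinite transcendence degree over its prime field. In characteristic $0$, the same is true of generic isotriviality.*

We do not decide generic isotriviality in prime characteristic, nor the birational question over countable fields raised in [BBB, §4].

## 2. Proofs of Theorem 1 and of Corollary 1

### 2.1. Results from algebraic $K$-theory

All rings are commutative. We denote elementary matrices by $e_{ij}(a)$, the groups they generate by $E_n(A)\subset E(A)$, and Steinberg symbols by $\{a,b\}$. For an ideal $\mathfrak a\subset A$, let $GL(\mathfrak a)$ be the kernel of $GL(A)\to GL(A/\mathfrak a)$, and let $E(A,\mathfrak a)$ be the normal subgroup of $E(A)$ generated by the $e_{ij}(a)$ with $a\in\mathfrak a$. Then $K_1(A,\mathfrak a)=GL(\mathfrak a)/E(A,\mathfrak a)$.

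We use the following classical results.

**(K1)** There is an exact sequence, functorial in $(A,\mathfrak a)$,
$$K_2(A)\longrightarrow K_2(A/\mathfrak a)\xrightarrow{\ \partial\ }K_1(A,\mathfrak a)\longrightarrow K_1(A).$$
The map $\partial$ lifts an element to the Steinberg group of $A$ and takes its image in $E(A)$. The symbol $\{a,b\}$ is the commutator of any lifts of $\operatorname{diag}(a,a^{-1},1)$ and $\operatorname{diag}(b,1,b^{-1})$ to the Steinberg group. See [Mi, §§6, 8].

**(K2)** If $A$ is noetherian of dimension at most $1$, then $GL_3(A)\cap E(A)=E_3(A)$. See [Va].

**(K3)** If $A$ is local with infinite residue field, then $K_2(A)$ is presented by the symbols of units, subject to bimultiplicativity and the Steinberg relation [vdK]. In particular, $\{a,b\}\mapsto\frac{da}a\wedge\frac{db}b$ defines a homomorphism $K_2(A)\to\Omega^2_{A/\mathbb Z}$.

**(K4)** Let $L$ be a field of characteristic $0$, and $A=L[z]/(z^m)$. There is an isomorphism
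$$\ker\big(K_2(A)\to K_2(L)\big)\ \cong\ \ker\big(\Omega^1_{A/\mathbb Z}\to\Omega^1_{L/\mathbb Z}\big)\big/\,d(zA)$$
which sends $\{\exp b,a\}$ to $b\,da/a$ for $b\in zA$ and $a\in A^*$. See [Bl] and [MS].

**(K5)** For a Laurent polynomial ring $A$ over a field, $\det:K_1(A)\to A^*$ is an isomorphism. For a field $L$ and $q=\prod_j(1+c_jz)\in L[z]$, the group $K_2(L[z,q^{-1}])$ is generated by $K_2(L)$ and the symbols $\{1+c_jz,a\}$ with $a\in L^*$. Both facts follow from homotopy invariance and localization [Qu].

### 2.2. Construction of the polynomial

Choose $d\ge1$ and $s=(s_1,\dots,s_d)\in k^d\setminus\{0,1,2\}^d$ such that $k$ is algebraic over $\mathbb Q(s_1,\dots,s_d)$. For $k=\overline{\mathbb Q}$ take $d=1$ and $s=3$. Put
$$\Sigma:=\{0,1,2\}^d\cup\{s\},\qquad N:=|\Sigma|\ge4.$$

In $\mathbb A^{d+1}$, with coordinates $x=(x_0,\dots,x_d)$, let $D$ be the union of the lines
$$z\longmapsto(z,\sigma_1z,\dots,\sigma_dz),\qquad\sigma\in\Sigma .$$
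Its only singular point is the origin. Let $h_1,\dots,h_r$ generate its ideal. The parametrizations give an inclusion
$$R:=k[x]/(h_1,\dots,h_r)\ \subset\ S:=\prod_{\sigma\in\Sigma}k[z].$$

The component of degree $j$ of $R$ consists of the tuples $(\phi(\sigma)z^j)_\sigma$, where $\phi$ is a polynomial of degree at most $j$. Every function on $\Sigma$ is such a polynomial when $j\ge N-1$. Hence the ideals
$$I:=z^NS,\qquad J:=I^2$$
of $S$ are contained in $R$.

Let $\varepsilon\in S$ be the idempotent of the factor $\sigma=s$. Consider the unit $f:=\exp(t\varepsilon z^2)$ of $(S/J)[t]$. The elements
$$f_\pm:=\sum_{j<N}\frac{(\pm t\varepsilon z^2)^j}{j!}\in S[t]$$
lift $f^{\pm1}$. So the matrix
$$M:=e_{12}(f_+)\,e_{21}(-f_-)\,e_{12}(f_+)\,e_{12}(-1)\,e_{21}(1)\,e_{12}(-1)\in E_3(S[t])$$
reduces to $\operatorname{diag}(f,f^{-1},1)$ modulo $J$. Define the commutator
$$g:=[\,M,\ \operatorname{diag}(t,1,t^{-1})\,].$$
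Then $g\equiv1$ modulo $J$, and therefore $g\in SL_3(R[t,t^{-1}])$. By (K1), its class in the relative $K_1$ of $S[t,t^{-1}]$ is
$$[g]=\partial\{f,t\}.\tag{1}$$
This identity persists after specializing $t$, extending scalars, localizing, or replacing $J$ with $I$.

Choose a $3\times3$ matrix $G$ over $k[t,t^{-1}][x]$ that lifts $g$. Let $W_1,\dots,W_r$ be $3\times3$ matrices of new variables, and set
$$q:=\prod_{i=0}^d(1+x_i),\qquad \Delta:=\det\Big(G+\sum_ih_iW_i\Big),\qquad P:=q\,\Delta .$$
Thus $n=d+1+9r$. For $k=\overline{\mathbb Q}$, the curve $D$ consists of four lines in the plane and all the data may be chosen over $\mathbb Q$. We may then take $r=1$, which gives $n=11$.

We shall compare $P$ with the polynomial
$$P^\circ:=q\,\Delta^\circ,\qquad\text{where }\ \Delta^\circ:=\det\Big(1+\sum_ih_iW_i\Big).$$

### 2.3. The closed fibers

**Lemma 1.** *For every $\tau\in k^*$, we have $g(\tau)\in E_3(R)$.*

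*Proof.* The $ds_i$ span $\Omega^1_{k/\mathbb Z}$, so $d\tau=\sum_i\mu_i\,ds_i$ with $\mu_i\in k$. The $x_i$ are nilpotent in $R/J$, and we may form
$$\xi:=\prod_{i=1}^d\{\exp(\mu_ix_0),\exp x_i\}\,\{\exp(\mu_ix_i),\exp x_0\}^{-1}\in K_2(R/J).$$

Consider the image of $\xi$ in $K_2(S/J)=\prod_\sigma K_2\big(k[z]/(z^{2N})\big)$. Under (K4), its component at $\sigma$ corresponds to
$$\sum_i\mu_i\big(z\,d(\sigma_iz)-\sigma_iz\,dz\big)=z^2\sum_i\mu_i\,d\sigma_i .$$
This is $0$ for $\sigma\in\{0,1,2\}^d$, and $z^2d\tau$ for $\sigma=s$. The symbol $\{f(\tau),\tau\}$ has the same components, so it is the image of $\xi$.

Represent $\partial\xi\in K_1(R,J)$ by a matrix $g'\in E(R)\cap GL(J)$. By (1) and functoriality,
$$g(\tau)\,g'^{-1}\in E(S,J).$$

We now recall the standard argument showing that $E(S,J)\subset E(R)$. For $b,c\in I$, we have $e_{ij}(bc)=[e_{il}(b),e_{lj}(c)]$. The group $[GL(I),GL(I)]$ is normal in $GL(S)$, so it contains $E(S,I^2)$. Since $I\subset R$, it is contained in $[GL(R),GL(R)]=E(R)$.

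Thus $g(\tau)\in E(R)$, and (K2) completes the proof. ∎

Let $\tau\in k^*$. By Lemma 1, the matrix $g(\tau)$ lifts to some $\tilde g\in E_3(k[x])$. Write $G(\tau)=\tilde g+\sum_ih_iA_i$, where the $A_i$ are matrices over $k[x]$. The substitution
$$x\longmapsto x,\qquad W_i\longmapsto\tilde g\,W_i-A_i$$
is a tame automorphism. It transforms $G(\tau)+\sum h_iW_i$ into $\tilde g\,(1+\sum h_iW_i)$, and hence $P_\tau$ into $P^\circ$. This applies in particular to $\tau=1$, which proves Theorem 1 (1).

### 2.4. The generic fiber

Let $K$ be an algebraic closure of $k(t)$. Let $T\subset\mathbb A^{d+1}_K$ be the open subset where $q\ne0$. It is a torus with coordinates $1+x_0,\dots,1+x_d$, and its neutral element is the origin.

**Lemma 2.** *The restriction of $g$ to $D_K\cap T$ does not lift to $GL_3(K[T])$.*

*Proof.* Put
$$R':=(K\otimes_kR)[q^{-1}],\qquad S':=(K\otimes_kS)[q^{-1}],\qquad I':=z^NS'\subset R'.$$
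The ring $R'/I'$ is local, and $S'/I'$ is the product of the rings $K[z]/(z^N)$ indexed by $\Sigma$.

Assume that $g$ lifts. Since $\det g=1$, (K5) shows that $g$ is trivial in $K_1(R')$. By (K1), its class in $K_1(R',I')$ equals $\partial\xi$ for some $\xi\in K_2(R'/I')$. Comparing with (1) in $K_1(S',I')$ and using exactness again, we obtain
$$\{f,t\}=\bar\xi\,\bar\eta\quad\text{in }K_2(S'/I').\tag{2}$$
Here $\bar\xi$ is the image of $\xi$, and $\bar\eta$ is the image of some $\eta\in K_2(S')$.

We now take differentials relative to $k$. For $A=K[z]/(z^N)$ we have
$$\Omega^2_{A/k}=\big(K[z]/(z^{N-1})\big)\,dz\wedge dt .$$
By (K3), there is a homomorphism $\theta:K_2(A)\to K$ sending $\{a,b\}$ to the coefficient of $z\,dz\wedge dt$ in $\frac{da}a\wedge\frac{db}b$. Let $\theta_\sigma$ be this map on the factor of $K_2(S'/I')$ indexed by $\sigma$.

Lagrange interpolation on $\{0,1,2\}^d$ provides constants $\gamma_\sigma\in k$, with $\gamma_s=1$, such that $\sum_\sigma\gamma_\sigma\phi(\sigma)=0$ for every polynomial $\phi$ of degree at most $2$. Set
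$$\Theta:=\sum_{\sigma\in\Sigma}\gamma_\sigma\theta_\sigma .$$
We evaluate $\Theta$ on the three terms of (2).

*The term $\{f,t\}$.* Only the factor $\sigma=s$ contributes. There,
$$\frac{df}f\wedge\frac{dt}t=(2tz\,dz+z^2dt)\wedge\frac{dt}t=2z\,dz\wedge dt.$$
Hence $\Theta\{f,t\}=2$.

*The term $\bar\xi$.* By (K3), $\xi$ is a product of symbols $\{a,b\}$, where $a,b\in K[x]$ have nonzero constant terms. Expand
$$\frac{da}a\wedge\frac{db}b=\sum_{i<j}A_{ij}(x)\,dx_i\wedge dx_j+\sum_iA_i(x)\,dx_i\wedge dt$$
with coefficients in $K[[x]]$. On the line indexed by $\sigma$ we have $dx_i=\sigma_i\,dz$, where $\sigma_0:=1$. The first sum therefore restricts to zero, and $\theta_\sigma\{a,b\}$ is the coefficient of $z$ in
$$\sum_i\sigma_iA_i(z,\sigma_1z,\dots,\sigma_dz).$$
This coefficient is a polynomial of degree at most $2$ in $\sigma$. Hence $\Theta(\bar\xi)=0$.

*The term $\bar\eta$.* By (K5), each component of $\eta$ is a product of an element of $K_2(K)$ and of symbols $\{1+cz,a\}$, with $c\in k$ and $a\in K^*$. The map $\theta$ vanishes on $K_2(K)$, and
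$$\theta\{1+cz,a\}\,dt=-c^2\,\frac{da}a .$$

So (2) yields a relation
$$2\,dt=\sum_j\beta_j\frac{da_j}{a_j},\qquad\beta_j\in k,\quad a_j\in K^*.$$
View it as an equality of rational differential forms on the smooth projective curve over $k$ with function field $k(t,a_1,a_2,\dots)$. The right-hand side has at most simple poles. The left-hand side has a pole of order at least $2$ at every pole of $t$. This is a contradiction. ∎

**Lemma 3.** *The $K$-varieties $X^\circ:=\{P^\circ\neq0\}$ and $X:=\{P\ne0\}$ are not isomorphic.*

*Proof.* We first check that $\Delta$ is irreducible in $K[T][W]$. Over $K(T)$, an affine change of the variables $W$ turns it into the determinant of a generic matrix, which is irreducible. It is also primitive, because $\Delta(x,W)$ is a nonzero polynomial in $W$ for every $x\in T(K)$. The same holds for $\Delta^\circ$.

It follows that $\mathcal O(X)^*/K^*$ is free abelian with basis $1+x_0,\dots,1+x_d,\Delta$, and likewise for $X^\circ$. Consider the morphisms
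$$\pi=(x,\Delta):X\to T\times\mathbb G_m,\qquad\pi^\circ=(x,\Delta^\circ):X^\circ\to T\times\mathbb G_m .$$
An isomorphism $\varphi:X^\circ\to X$ identifies the unit groups. So $\pi\varphi=\psi\pi^\circ$, where $\psi$ is a group automorphism of $T\times\mathbb G_m$ followed by a translation.

Over a point of $D$, both determinants are identically $1$. Over any other point, they take all values. Thus $\pi$ and $\pi^\circ$ have the same image, namely the complement of $(D_K\cap T)\times(\mathbb G_m\setminus\{1\})$.

Consequently $\psi$ stabilizes $(D_K\cap T)\times\mathbb G_m$, and hence its singular locus, the subgroup $\{0\}\times\mathbb G_m$. So $\psi$ permutes the cosets of that subgroup and induces an automorphism $\bar\psi$ of $T$. The isomorphism $\varphi$ lies over $\bar\psi$.

The projection $X^\circ\to T$ has the section $W=0$. Transporting it by $\varphi$ and $\bar\psi$ gives a section of $X\to T$. This section consists of matrices $W_i$ over $K[T]$ such that $G+\sum h_iW_i$ is invertible, which contradicts Lemma 2. ∎

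We may now prove Theorem 1 (2). An element $\tau\in L\setminus k$ is transcendental over $k$, so $t\mapsto\tau$ extends to an embedding $K\to\bar L$. If $X_\tau\cong(X_1)_L$, then $X_{\bar L}\cong X^\circ_{\bar L}$ by Subsection 2.3. Such an isomorphism is defined over a finitely generated $K$-subalgebra of $\bar L$. Specializing it at a $K$-point contradicts Lemma 3. ∎

### 2.5. Proof of Corollary 1

Take the polynomial of Theorem 1 for $k=\overline{\mathbb Q}$. That theorem gives (1)⇒(3) and (2)⇒(1).

The automorphism $(y,w)\mapsto(y,w+P_\tau(y))$ has ring of invariants $\mathbb C[y]$ and fixed point set $\{P_\tau=0\}\times\mathbb A^1$. So a conjugacy as in (3) induces an automorphism of $\mathbb A^{11}$ that matches the zero sets of $P_\tau$ and $P_1$. This gives (3)⇒(2).

Finally, let $\tau,\tau'$ be algebraically independent over $\mathbb Q$, and suppose that $X_\tau\cong X_{\tau'}$. The isomorphism is defined over a finitely generated $\overline{\mathbb Q(\tau)}$-subalgebra $A\subset\mathbb C$ containing $\tau'^{\pm1}$. The morphism $\tau':\operatorname{Spec}A\to\mathbb G_m$ is dominant, so it takes a value in $\overline{\mathbb Q}^{\,*}$ at some closed point. Specializing there gives $X_\tau\cong X_1$, a contradiction. Hence the members of a transcendence basis of $\mathbb C$ yield pairwise non-isomorphic varieties. ∎

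## 3. Proofs of Theorem 2 and of Corollary 2

We describe the construction over an algebraically closed field $L$ of characteristic $p$, for a given $t\in(L^*)^d$. All the defining equations have coefficients in $\mathbb F_p[t_1^{\pm1},\dots,t_d^{\pm1}]$, so they define families over $\mathbb G_m^d$.

### 3.1. An orbit problem

For $1\le j\le d$, let $u_{j1},\dots,u_{j,2j-1}$ be the list $t_1^{\pm1},\dots,t_{j-1}^{\pm1},t_j$. Let $A_j\subset L$ be the ring generated by this list.

Take variables $w_1,w_2,a_j,b_j,c_{jl}$, with one $c_{jl}$ for each $u_{jl}$. We also denote all these variables by $x_1,\dots,x_m$, where $x_1=w_1$; note that $m\ge5$. Put $y_j:=a_j+b_j$ and
$$F:=x_1\cdots x_m+w_1^2+w_2^2+\sum_j\Big(y_j^2-y_j+\sum_lu_{jl}\,(c_{jl}^2-y_jc_{jl})\Big).$$

For each $i$, we may write
$$F=\kappa_ix_i^2+\Big(\prod_{l\ne i}x_l+B_i\Big)x_i+Q_i,\tag{3}$$
where $\kappa_i\in L^*$, the polynomials $B_i$ and $Q_i$ do not involve $x_i$, $\deg B_i\le1$ and $\deg Q_i=2$. The Vieta involution
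$$\rho_{x_i}:\ x_i\longmapsto-x_i-\kappa_i^{-1}\Big(\prod_{l\ne i}x_l+B_i\Big)$$
fixes the other coordinates and preserves $F$. Let $\Gamma\subset\operatorname{Aut}(\mathbb A^m_L)$ be the group generated by these involutions.

For $\epsilon\in\{0,1\}$, let $Z_\epsilon\subset\mathbb A^m$ be the affine subspace with equations
$$w_1=w_2=0,\qquad y_j=c_{jl}=0\ \text{ for all }j,l,\qquad\sum_jt_ja_j=\epsilon .$$

**Lemma 4.** *The following conditions are equivalent.*

1. *$t_1,\dots,t_d$ are algebraically dependent over $\mathbb F_p$.*
2. *$1\in t_1A_1+\dots+t_dA_d$.*
3. *Some element of $\Gamma$ maps $Z_0$ onto $Z_1$.*
4. *Some element of $\Gamma$ maps the origin into $Z_1$.*

*Proof.* (1)⇒(2). Order monomials lexicographically, with the last exponent most significant. Divide a nonzero relation by its smallest term. That term becomes $1$, and in every other term the last nonzero exponent is positive. If this exponent has index $j$, the term lies in $t_jA_j$.

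(2)⇒(1). Condition (2) is a Laurent polynomial relation with nonzero constant term.

For the remaining implications, note that $\Gamma$ stabilizes $V:=\{w_1=w_2=0\}$. The involutions $\rho_{w_1}$ and $\rho_{w_2}$ act trivially on $V$. Each of the others acts on $V$ through a single block of variables $(a_j,b_j,c_{j1},c_{j2},\dots)$. Dropping the index $j$, they are given by
$$\rho_a:a\mapsto a-\ell,\qquad\rho_b:b\mapsto b-\ell,\qquad\rho_{c_l}:c_l\mapsto c_l-e_l,\tag{4}$$
where $\ell:=2y-1-\sum_lu_lc_l$ and $e_l:=2c_l-y$.

(2)⇒(3). For an affine function $\phi$ of $(y,c)$, let $T_\phi$ be the transformation $(a,b,c)\mapsto(a+\phi,b-\phi,c)$. Let $\mathcal M$ be the additive group of those $\phi$ for which $T_\phi$ lies in the group generated by (4).

We have $\rho_a\rho_b=T_\ell$, and $\rho^{-1}T_\phi\rho=T_{\phi\circ\rho}$ for each $\rho$ in (4). So $\mathcal M$ contains $\ell$ and is stable under composition with these involutions. Moreover,
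$$\ell\circ\rho_{c_l}-\ell=u_le_l,\qquad e_l\circ\rho_a-e_l=\ell .$$
Hence, if $\lambda\in L$ and $\lambda\ell\in\mathcal M$, then $\lambda u_l\ell\in\mathcal M$. It follows that $A_j\ell\subset\mathcal M$.

Since $\ell=-1$ where $y=c=0$, the group $\Gamma$ induces on $Z_0$ every translation
$$(a_j,b_j)_j\longmapsto(a_j+\lambda_j,\ b_j-\lambda_j)_j,\qquad\lambda_j\in A_j .$$
Choosing the $\lambda_j$ with $\sum t_j\lambda_j=1$ gives (3).

(3)⇒(4). The origin lies in $Z_0$.

(4)⇒(2). The formulas (4) have coefficients in $A_j$. So the coordinate $a_j$ of every point in the orbit of the origin lies in $A_j$. ∎

### 3.2. A covering of affine space and its automorphisms

Let $C$ be the affine curve $v^p-v=\phi^{p+1}$. It has genus $p(p-1)/2>0$ and a single point at infinity, where $\phi$ and $v$ have poles of orders $p$ and $p+1$. Define
$$Y:=\{(x,v)\in\mathbb A^{m+1}:\ v^p-v=F(x)^{p+1}\}.$$
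This is a finite étale covering of $\mathbb A^m$. The group $\Gamma$ acts on $Y$, fixing $v$.

Give each $x_i$ the degree $1$, and $v$ the degree $m(p+1)/p$. The leading form of the equation of $Y$ is $v^p-(x_1\cdots x_m)^{p+1}$, which is irreducible. So $Y$ is integral, and the induced degree on $\mathcal O(Y)$ is additive on products. Every nonconstant function has degree at least $1$, and those of degree $1$ are affine functions of $x$.

The next lemma adapts the degree reduction used by Horowitz [Ho] and by Hu, Tan and Zhang [HTZ] for the Markoff–Hurwitz polynomial. By a *degree function* on an $L$-domain, we mean the negative of a valuation trivial on $L$, taking values in $\frac1p\mathbb Z_{\ge0}$ on nonzero elements.

**Lemma 5.** *Let $f_1,\dots,f_m$ be algebraically independent over $L$ in a domain with a degree function. Assume that $\delta:=\sum\deg f_i$ is minimal in the $\Gamma$-orbit of $f=(f_1,\dots,f_m)$, and that at least three of the $f_i$ have positive degree. Then $\deg F(f)\ge\delta$.*

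*Proof.* Renumber so that $\deg f_1\ge\deg f_2\ge\cdots$. Let $f_1'$ be the element that replaces $f_1$ under $\rho_{x_1}$. By minimality, $\deg f_1'\ge\deg f_1$. From (3) we get
$$\kappa_1(f_1+f_1')=-f_2\cdots f_m-B_1(f),\qquad\kappa_1f_1f_1'=Q_1(f)-F(f).$$

Since $\deg f_3>0$, the first right-hand side has degree $\delta-\deg f_1$. Hence $\deg f_1'\ge\delta-\deg f_1$, that is, $\deg(f_1f_1')\ge\delta$. On the other hand, $\deg Q_1(f)\le2\deg f_2<\delta$. The second identity now gives the assertion. ∎

**Lemma 6.** *Let $E/L$ be a field extension. Every injective $L$-algebra homomorphism $\mathcal O(Y)\to E[z]$ has its image in $E$.*

*Proof.* We may assume that $E$ is algebraically closed. Let $f_i$ be the image of $x_i$. Every morphism $\mathbb A^1_E\to C_E$ is constant, so the images of $F$ and $v$ lie in $E$.

After applying an element of $\Gamma$, we may assume that $\sum\deg f_i$ is minimal. By Lemma 5, at most two of the $f_i$ are nonconstant. Renumber so that $f_3,\dots,f_m\in E$, and let $E_0$ be the algebraic closure of $L(f_3,\dots,f_m)$ in $E$.

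The quadratic part of $F(x_1,x_2,f_3,\dots,f_m)$ is $\kappa_1x_1^2+\beta x_1x_2+\kappa_2x_2^2$, where $\beta\in f_3\cdots f_m+L$. As $\beta$ is transcendental over $L$, we have $\beta^2-4\kappa_1\kappa_2\ne0$. Thus
$$F(x_1,x_2,f_3,\dots,f_m)=\lambda_1\lambda_2+c,$$
where $c\in E_0$ and $\lambda_1,\lambda_2$ are affine coordinates on the plane, defined over $E_0$.

The product $\lambda_1(f_1,f_2)\,\lambda_2(f_1,f_2)$ lies in $E$. It is nonzero, because $f_1,f_2$ are algebraically independent over $E_0$. So both factors lie in $E$, and hence so do $f_1$ and $f_2$. ∎

**Lemma 7.** *For every automorphism $\psi$ of $Y$, there exists $\gamma\in\Gamma$ such that the functions $x_i\circ\gamma\psi$ are homogeneous linear forms in $x$.*

*Proof.* The fibers of the flat morphism $\pi=(F,v):Y\to C$ are the hypersurfaces $H_c=\{F=c\}$. These are integral. Otherwise, (3) would give $F-c=(w_1+A)(w_1+A')$ with $\deg(AA')=2$ and $\deg(A+A')=m-1>2$, which is impossible.

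Next, every morphism $H_c\to C$ is constant. Indeed, $x_2,\dots,x_m$ form a transcendence basis of $L(H_c)$. For $j\ge2$, the projection that forgets $x_1$ and $x_j$ has conics as fibers, and their components are rational. So a function pulled back from $C$ is algebraic over $L(x_l:l\ne1,j)$. Since this holds for every $j\ge2$, the function is constant.

Thus $\pi\psi$ and $\pi\psi^{-1}$ are constant on the fibers of $\pi$. As $Y\times_CY$ is reduced, faithfully flat descent shows that $\psi$ induces an automorphism of $C$. The regular functions on $C$ with a pole of order at most $p$ are spanned by $1$ and $\phi$. Therefore
$$F\circ\psi=\alpha F+\beta,\qquad\alpha\in L^*,\quad\beta\in L .$$

Choose $\gamma\in\Gamma$ so that the functions $f_i:=x_i\circ\gamma\psi$ have minimal total degree. Each has degree at least $1$, and Lemma 5 gives $\sum\deg f_i\le\deg F=m$. So the $f_i$ are affine functions of $x$.

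It follows that $f_1\cdots f_m-\alpha x_1\cdots x_m$ has degree at most $2$. The terms of degree $m$ show that the linear parts of the $f_i$ are nonzero multiples of the variables, in some order. The terms of degree $m-1$ then show that the constant terms vanish. ∎

### 3.3. Proof of Theorem 2

Let $h^\epsilon=(h^\epsilon_1,\dots,h^\epsilon_r)$ be the row of affine equations defining $Z_\epsilon$. Let $\widetilde Z_\epsilon\subset Y$ be the preimage of $Z_\epsilon$; it has codimension $r\ge2$. Define
$$X^\epsilon_t:=\Big\{(x,v,\zeta)\in Y\times\mathbb A^{2r}:\ \sum_{i=1}^rh_i^\epsilon(x)\,\zeta_i=1\Big\}.$$
This affine variety is a Zariski locally trivial $\mathbb A^{2r-1}$-bundle over $Y\setminus\widetilde Z_\epsilon$. The same description holds over $\mathbb G_m^d$. So the families $X^\epsilon$ are smooth and affine, with geometrically integral fibers.

Assume that $t_1,\dots,t_d$ are algebraically dependent. By Lemma 4, there is $\gamma\in\Gamma$ with $\gamma(Z_0)=Z_1$. The rows $h:=h^0$ and $h':=h^1\circ\gamma$ then generate the same ideal. Column operations transform $(h,0)$ successively into $(h,h')$, $(0,h')$ and $(h',0)$. So these rows of length $2r$ differ by an element of $GL_{2r}(\mathcal O(Y))$, and hence $X^0_t\cong X^1_t$.

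Conversely, let $\varphi:X^0_t\to X^1_t$ be an isomorphism. We descend it to $Y$ by the usual cancellation argument. Consider the injection
$$\mathcal O(Y)\subset\mathcal O(X^1_t)\xrightarrow{\ \varphi^*\ }\mathcal O(X^0_t)\subset L(Y)[z_1,\dots,z_{2r-1}].$$
Applying Lemma 6 to each variable $z_i$ in turn shows that its image lies in
$$\mathcal O(X^0_t)\cap L(Y)=\mathcal O(Y\setminus\widetilde Z_0)=\mathcal O(Y).$$
The same argument applies to $\varphi^{-1}$. So $\varphi$ lies over an automorphism $\psi$ of $Y$. Comparing the images of $X^0_t$ and $X^1_t$ in $Y$, we get $\psi(\widetilde Z_0)=\widetilde Z_1$.

Let $o\in\widetilde Z_0$ lie over the origin of $\mathbb A^m$, and take $\gamma$ as in Lemma 7. Then $\gamma\psi(o)$ lies over the origin as well. Hence $\psi(o)\in\widetilde Z_1$ lies over $\gamma^{-1}(0)$, so $\gamma^{-1}(0)\in Z_1$. By Lemma 4, $t_1,\dots,t_d$ are algebraically dependent. ∎

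### 3.4. Proof of Corollary 2

In infinite transcendence degree, both statements hold by [KR, §2]. In characteristic $0$ and finite transcendence degree, both fail by Theorem 1.

Let $k$ have characteristic $p$ and a finite transcendence basis $t_1,\dots,t_{d-1}$ over $\mathbb F_p$. Restrict the families of Theorem 2 to the curve
$$B:=\{(t_1,\dots,t_{d-1})\}\times\mathbb G_m$$
over $k$. The coordinates of every closed point of $B$ are algebraically dependent over $\mathbb F_p$, so the two fibers at that point are isomorphic. The coordinates of the generic point are algebraically independent. So the generic fibers remain non-isomorphic over every extension of $k(B)$, and generic equivalence fails. ∎
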